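\documentclass[onecolumn,12pt,draftcls]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{\LARGE \bf A Short Proof of the Martins--Weissman Theorem on Coding with Feedback Corrupted by Bounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Martins and Weissman on communication over an additive white noise channel whose feedback link is power constrained and corrupted by bounded noise. The scheme and the achievable rate are theirs. The proof rests on one induction, which keeps the channel input within a fixed distance of a linear function of the forward noise. Both power bounds, the exponential error bound and the doubly exponential bound for Gaussian noise follow directly. No transfer function is used and the loop equation is never solved. The original statement has a numerical slip in the decoding threshold and overlooks two boundary cases. We prove the corrected statement for every block length and show that the correction is necessary. We also recover the printed inequalities, for all large block lengths, by slightly raising the gain of the scheme.
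\end{abstract}

\section{Introduction}
\label{sec:intro}

A memoryless channel gains no capacity from feedback \cite{Shannon}, but its codes can become far simpler. On the Gaussian channel, the linear scheme of Schalkwijk and Kailath \cite{SK,Schalkwijk} reaches capacity with a doubly exponentially small probability of error. This guarantee is fragile: once white Gaussian noise is added to the feedback, linear encoding supports no positive rate \cite{KLW}.

Martins and Weissman \cite{MW} showed that \emph{bounded} feedback noise can be overcome. Their receiver rounds each channel output and returns it on a grid coarse enough for the transmitter to remove the noise. Their main result, \cite[Theorem 5.1]{MW}, bounds the power on both links and the probability of error.\footnote{Statement numbers and constants refer to the arXiv version of September 2006. We have not checked the constants in the later journal version.} They reach it through three successive schemes, the first of which reveals the feedback noise to the decoder. The second moment of the input is bounded through the transfer function of the loop, and the Gaussian tail through a separate comparison with an auxiliary process.

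Our contribution is to show that the comparison alone proves the whole theorem, and that it follows from a one-step induction. This removes:
\begin{itemize}
\item the frequency-domain analysis, that is, the transfer function, its energy integral and its peak gain;
\item the explicit solution of the loop equation and the series derived from it;
\item the two intermediate schemes, whose guarantees come out of the same proof.
\end{itemize}
What remains is two algebraic identities, the triangle inequality, Markov's inequality and the Gaussian tail bound.

We claim no new coding idea. The scheme, the rate function and the decoding step come from \cite{MW}. So does the comparison process, called $\tilde X_t$ there and used only for Gaussian noise. Tracking a variance by a one-step recursion is standard for perfect feedback; Gallager and Nakibo\u{g}lu \cite{GN} give a simple treatment and trace it to Elias. The view of the scheme as a stable control loop is developed in \cite{Elia}. Among later papers, \cite{LLPS} carries the quantized feedback model over to secrecy, while \cite{BS} and \cite{Yang} use modulo operations to handle Gaussian feedback noise and quantized feedback over fading channels, respectively. We know of no earlier simplification of the proof in \cite{MW}.

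Section \ref{sec:prelim} defines the loop and proves the only lemma. Section \ref{sec:main} specifies the scheme, proves the theorem and compares its constants with those printed in \cite{MW}. Section \ref{sec:concl} concludes.

\textbf{Notation:}
\begin{itemize}
\item For a random variable $A$ we write $\|A\|=(E[A^2])^{1/2}$. For real $x$ we write $x_+=\max\{x,0\}$.
\item The forward noise $W_t$, $t\geq 0$, is white: its samples are uncorrelated, with mean zero and variance $\sigma_W^2>0$. They need not be independent. In the \emph{Gaussian case} they are i.i.d.\ normal.
\item Given a design parameter $\bar r>0$, we abbreviate
$$a=2^{\bar r},\qquad c=a-a^{-1},\qquad \beta=\sigma_W\sqrt{a^2-1}.$$
\end{itemize}

\section{Preliminary Results and Definitions}
\label{sec:prelim}

The transmitter holds a message point $Z\in[0,1]$. The forward channel has input $X_t$ and output $Y_t=X_t+W_t$. In this Section we suppose that, after each channel use, both terminals know an approximation $U_t$ of $Y_t$.

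\begin{definition}
\label{def:loop}
Starting from $\hat Z_0=0$, the channel input and the common estimate of $Z$ are given by
\begin{equation}
\label{eq:loop}
X_t=c\,a^t(\hat Z_t-Z),\qquad \hat Z_{t+1}=\hat Z_t-a^{-t-1}U_t .
\end{equation}
\end{definition}

These are the maps of \cite[Definition 2.1]{MW} in recursive form. We compare $X_t$ with the input that the same forward noise would produce under perfect feedback and with $Z=0$, namely
\begin{equation}
\label{eq:G}
G_0=0,\qquad G_{t+1}=a^{-1}G_t-cW_t .
\end{equation}

\begin{lemma}
\label{lem:main}
If $|U_t-Y_t|\leq\bar\sigma_V$ for all $t$, then for all $t\geq0$:
\begin{equation}
\label{eq:key}
\|G_t\|\leq\beta,\qquad |X_t-G_t|\leq(a+1)\bar\sigma_V+c\,a^{-t}.
\end{equation}
\end{lemma}

\textbf{Proof:}
Both claims hold at $t=0$, since $X_0=-cZ$. By (\ref{eq:loop}),
$$X_{t+1}=aX_t-cU_t=a^{-1}X_t-cW_t-c(U_t-Y_t).$$
Also, $G_t$ is a linear combination of $W_0,\ldots,W_{t-1}$, so it is orthogonal to $W_t$. Hence (\ref{eq:G}) gives
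$$\|G_{t+1}\|^2=a^{-2}\|G_t\|^2+c^2\sigma_W^2,\qquad |X_{t+1}-G_{t+1}|\leq a^{-1}|X_t-G_t|+c\,\bar\sigma_V .$$
The claims pass from $t$ to $t+1$ because $a^{-2}(a^2-1)+c^2=a^2-1$ and $a^{-1}(a+1)+c=a+1$. $\square$

\section{Coding with feedback corrupted by bounded noise}
\label{sec:main}

The backward channel has input $Q_t$ and output $Q_t+S_t$. The noise satisfies $|S_t|\leq\bar\sigma_S$ with probability one and is otherwise arbitrary. The power constraints on the forward and backward channels are $P_X^2$ and $P_Q^2$. Let
$$\Phi_b(y)=2b\left\lfloor \frac{y+b}{2b}\right\rfloor$$
denote rounding to the grid $2b\mathbb{Z}$. Thus $|\Phi_b(y)-y|\leq b$, and $\Phi_b(q+s)=q$ whenever $q\in2b\mathbb{Z}$ and $-b\leq s<b$.

\begin{definition}[The scheme of \cite{MW}]
\label{def:scheme}
Fix a block length $n\geq1$, a rate $r>0$ and a sensitivity $\bar\sigma_V>0$. Put $N=2^{\lfloor rn\rfloor}$ and $\kappa=\bar\sigma_S/\bar\sigma_V$. A message $M\in\{1,\ldots,N\}$ is represented by $Z=(M-\frac12)/N$. The receiver forms
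$$U_t=\Phi_{\bar\sigma_V}(Y_t),\qquad Q_t=\kappa U_t .$$
Both terminals run (\ref{eq:loop}), the transmitter using $\kappa^{-1}\Phi_{\bar\sigma_S}(Q_t+S_t)$ as its value of $U_t$. The decoded message is $\hat M_n=\lceil N\hat Z_n\rceil$.
\end{definition}

\begin{definition}
\label{def:rate}
For $\bar\sigma_S<P_Q$, let
$$\Gamma=\frac{(P_X+\sigma_W)\,\bar\sigma_S}{P_Q-\bar\sigma_S}.$$
For $2\Gamma<P_X$, let $\varrho$ be the positive solution of
\begin{equation}
\label{eq:rate}
\sigma_W\sqrt{2^{2\varrho}-1}+(2^{\varrho}+1)\Gamma=P_X .
\end{equation}
\end{definition}

The left side of (\ref{eq:rate}) increases from $2\Gamma$ to infinity, so $\varrho$ exists and is unique.

\subsection{Performance under power constraints on both channels}

\begin{theorem}[{\cite[Theorem 5.1]{MW}}, corrected]
\label{thm:main}
Let $\sigma_W$, $\bar\sigma_S$, $P_X$ and $P_Q$ be positive, with $\bar\sigma_S<P_Q$ and $2\Gamma<P_X$. Let $0<r<\bar r<\varrho$, and put
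$$\gamma=(a+1)\Gamma+c,\qquad \tau_n=\frac{c}{2}\,2^{(\bar r-r)n}.$$
Suppose that $-\bar\sigma_S\leq S_t<\bar\sigma_S$ with probability one. Then, for every $n\geq1$ and every distribution of $M$, the scheme with $\bar\sigma_V=\Gamma$ satisfies:
\begin{align}
E[X_t^2]&\leq\left(P_X+c\,a^{-t}\right)^2,\quad 0\leq t\leq n, \label{eq:X}\\
E[Q_t^2]&\leq\left(P_Q+\frac{P_Q-\bar\sigma_S}{P_X+\sigma_W}\,c\,a^{-t}\right)^2,\quad 0\leq t\leq n, \label{eq:Q}\\
Prob(\hat M_n\neq M)&\leq\frac{E[X_n^2]}{\tau_n^2}=\frac{4\cdot2^{-2(\bar r-r)n}E[X_n^2]}{c^2}. \label{eq:markov}
\end{align}
In the Gaussian case it also satisfies:
\begin{equation}
\label{eq:gauss}
Prob(\hat M_n\neq M)\leq\exp\left(-\frac{(\tau_n-\gamma)_+^2}{2\beta^2}\right).
\end{equation}
If only $|S_t|\leq\bar\sigma_S$ is assumed, the same four bounds hold for the scheme designed for a slightly larger noise amplitude, which does not depend on $n$.
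\end{theorem}

Every rate below $\varrho$ is therefore achievable, with both average power constraints met asymptotically and with error exponent at least $2(\bar r-r)$. In the Gaussian case the decay is doubly exponential. If $\bar\sigma_S\to0$ or $P_Q\to\infty$, then $\Gamma\to0$ and $\varrho$ tends to the Gaussian capacity $\frac12\log_2(1+P_X^2/\sigma_W^2)$.

\textbf{Proof of Theorem \ref{thm:main}:}
Since $Q_t\in2\bar\sigma_S\mathbb{Z}$, rounding removes $S_t$, and the transmitter recovers $U_t$ exactly. So Lemma \ref{lem:main} applies. From $\bar r<\varrho$ and $a>1$ we have
\begin{equation}
\label{eq:slack}
\beta+(a+1)\bar\sigma_V<P_X,\qquad (a+1)\bar\sigma_V+c\,a^{-1}<\gamma .
\end{equation}

By (\ref{eq:key}), (\ref{eq:slack}) and the triangle inequality,
\begin{align*}
\|X_t\|&\leq\beta+(a+1)\bar\sigma_V+c\,a^{-t}\leq P_X+c\,a^{-t},\\
\|Q_t\|&\leq\kappa\left(\|X_t\|+\sigma_W+\bar\sigma_V\right)\leq P_Q+\kappa\,c\,a^{-t},
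\end{align*}
where the last step uses $\kappa(P_X+\sigma_W)=P_Q-\bar\sigma_S$ and $\kappa\bar\sigma_V=\bar\sigma_S$. These are (\ref{eq:X}) and (\ref{eq:Q}).

A decoding error requires $|\hat Z_n-Z|\geq1/(2N)$, which by (\ref{eq:loop}) implies $|X_n|\geq\tau_n$. Markov's inequality gives (\ref{eq:markov}). By (\ref{eq:key}) and (\ref{eq:slack}), an error also implies $|G_n|\geq(\tau_n-\gamma)_+$. In the Gaussian case $G_n$ is centered normal with variance at most $\beta^2$, and (\ref{eq:gauss}) follows from the standard tail bound.\footnote{For $\xi$ standard normal with density $\varphi$, and $x\geq0$, we have $Prob(|\xi|\geq x)=2e^{-x^2/2}\int_0^\infty e^{-xu}\varphi(u)\,du\leq e^{-x^2/2}$.}

Finally, if $S_t$ may equal $\bar\sigma_S$, design the scheme for an amplitude $s\in(\bar\sigma_S,P_Q)$. Take $s$ so close to $\bar\sigma_S$ that (\ref{eq:slack}) still holds, with the new $\bar\sigma_V$ and the original $\gamma$. Now $-s\leq S_t<s$, so the argument above applies. Only (\ref{eq:Q}) changes, and it improves because $P_Q-s<P_Q-\bar\sigma_S$. $\square$

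\begin{remark}
The derivation of (\ref{eq:X}), (\ref{eq:markov}) and (\ref{eq:gauss}) used only (\ref{eq:slack}) and the fact that both terminals know some $U_t$ within $\bar\sigma_V$ of $Y_t$. It therefore also proves the other two coding results of \cite{MW}, with the same corrected constants. These are Theorem 3.2, for bounded feedback noise known to the decoder, and Corollary 4.1, for uniformly quantized feedback.
\end{remark}

\subsection{Further comments on the constants}

This subsection is not needed for the proof. The rate $\varrho$ and the bounds (\ref{eq:X}) and (\ref{eq:Q}) are exactly those of \cite{MW}. The printed theorem differs from Theorem \ref{thm:main} in three respects:
\begin{itemize}
\item It has $4\tau_n$ in place of $\tau_n$ in both error bounds. A factor $\frac12$ becomes $2$ when the decoding radius is converted into a threshold for $X_n$, in the proof of \cite[Lemma 3.1]{MW}.
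\item It omits the positive part in (\ref{eq:gauss}).
\item It allows $S_t=\bar\sigma_S$ without widening the grid.
\end{itemize}
We show that each of these makes the printed statement false, and then how its inequalities can be recovered.

\emph{The constant in (\ref{eq:markov}) is sharp.} Let $rn$ be a positive integer and let the $W_t$ be independent and uniform on $\{\pm\sigma_W\}$. Choose $\bar\sigma_V>c\,a^n+\sigma_W$, then $P_X>\beta+(a+1)\bar\sigma_V$, and then $P_Q$ so that $\Gamma=\bar\sigma_V$. The hypotheses of the theorem hold. By induction, $|Y_t|<\bar\sigma_V$ and $U_t=0$ for all $t<n$. Hence $\hat M_n=0$, every message is decoded wrongly, and $|X_n|=(2M-1)\tau_n$. For $M=1$, (\ref{eq:markov}) is an equality. For $M=2$, the printed bound would read $1\leq9/16$.

\emph{The exponent in (\ref{eq:gauss}) is sharp.} If $rn$ is an integer, then $|X_n|>\tau_n$ forces an error. By (\ref{eq:key}),
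$$Prob(\hat M_n\neq M)\geq Prob(|G_n|>\tau_n+\gamma).$$
The variance recursion in Lemma \ref{lem:main} gives $\|G_n\|\to\beta$. Combining this with (\ref{eq:gauss}), in the Gaussian case we obtain
$$-\ln Prob(\hat M_n\neq M)\sim\frac{\tau_n^2}{2\beta^2}$$
as $n\to\infty$ through such values. The printed exponent is asymptotically $16$ times larger.

\emph{The positive part is needed.} Take Gaussian noise, fix $n$, and let $\bar\sigma_V\to\infty$, with $P_X$ and $P_Q$ chosen as above. The probability that $U_0=\cdots=U_{n-1}=0$ tends to one, and so does the probability of error. Without the positive part, the bound would tend to zero.

\emph{The grid must be widened.} If $S_t=\bar\sigma_S$ for all $t$, the transmitter reads $U_t+2\bar\sigma_V$ instead of $U_t$. Lemma \ref{lem:main}, with $3\bar\sigma_V$ in place of $\bar\sigma_V$, shows that the transmitter's estimate has vanishing mean square error. The receiver's estimate exceeds it by at least $2\bar\sigma_V/a$, so the probability of error tends to one.

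\emph{Recovering the printed inequalities.} Run the scheme with a gain $a'>a$, and mark the associated constants with primes. By (\ref{eq:slack}), we can choose $a'$ so that
$$\beta'+(a'+1)\bar\sigma_V+(c'-c)<P_X .$$
Since $c'(a')^{-t}\leq c\,a^{-t}+(c'-c)$, Lemma \ref{lem:main} still gives (\ref{eq:X}), and hence (\ref{eq:Q}), with the original $a$ and $c$. Moreover $\tau_n'/\tau_n\geq(a'/a)^n\to\infty$. For all large $n$ we thus have
$$\tau_n'\geq4\tau_n,\qquad \frac{\tau_n'-\gamma'}{\beta'}\geq\frac{4\tau_n-\gamma}{\beta}\geq0 .$$
For these $n$, the scheme with gain $a'$ satisfies all four inequalities exactly as printed in \cite{MW}.

\section{Conclusions}
\label{sec:concl}

The theorem of Martins and Weissman reduces to the two estimates in (\ref{eq:key}). The forward noise contributes at most $\sigma_W\sqrt{a^2-1}$ to the root mean square of the input, and rounding moves the input by at most $(a+1)\bar\sigma_V$. Each quantity is the fixed point of a one-step recursion, and their sum is the left side of the rate equation (\ref{eq:rate}). The same two estimates give the backward power and both error bounds, for every block length and for forward noise that is merely uncorrelated.

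\end{document}
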